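# Irreducibility of locally analytic parabolic induction over an arbitrary local field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Orlik–Strauch irreducibility theorem for every connected reductive group over every non-archimedean local field. This is new in positive characteristic, and in characteristic zero it removes the restrictions on the residue characteristic. We also prove that Linden's extension of the Orlik–Strauch functors is exact, as he expected. We then give a necessary and sufficient condition for the irreducibility of a locally analytic parabolic induction. Over a $p$-adic field it applies to every absolutely irreducible admissible representation of a Levi subgroup. Finally we apply these results to the principal series over local function fields.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue characteristic $p$. The coefficient field $K$ is a finite extension of $F$. Let $\mathbf G$ be a connected reductive $F$-group, not necessarily split. Let $\mathbf P=\mathbf M\mathbf N$ be a parabolic $F$-subgroup, and let $\bar{\mathbf N}$ be the opposite unipotent radical. We write $G,P,\dots$ for the groups of $F$-points.

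Unless stated otherwise, representations are locally $F$-analytic on $K$-spaces of compact type, and "irreducible" means topologically irreducible. A prime denotes the continuous dual. For a representation $\sigma$ of $M$ put
$$\operatorname{Ind}_P^G\sigma=\{f\in C^{\rm la}(G,\sigma): f(gmn)=m^{-1}f(g)\ \text{ for } m\in M,\ n\in N\}.$$

For a locally $F$-analytic group $H$, let $D(H)$ be its distribution algebra. Let $U(H)\subset D(H)$ be the hyperalgebra, consisting of the distributions of finite order supported at $1$, and let $U(H)_+$ be its augmentation ideal. In characteristic $0$, $U(H)$ is the enveloping algebra. Put $U=U(G)$. For a $U(M)$-module $Y$ put
$$\Delta(Y)=U\otimes_{U(P)}Y .$$

The letter $\tau$ always denotes a finite-dimensional representation of $M$ that is absolutely simple over $U(M)$, and $L(\tau)$ is the simple quotient of $\Delta(\tau)$. We call $P$ *maximal for* $L(\tau)$ if there is no parabolic $F$-subgroup $\mathbf Q\supsetneq\mathbf P$ such that $U(Q)$ acts locally finitely on $L(\tau)$.

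The letter $V$ denotes a smooth representation of $M$ of at most countable dimension, with its finest locally convex topology. The Orlik–Strauch representation $\mathcal F_P^G(L(\tau),V)\subset\operatorname{Ind}_P^G(\tau'\otimes V)$ is recalled in §4.2.

### Previous results

Suppose first that $\operatorname{char}F=0$.

* Frommer [Fr], for split groups over $\mathbb Q_p$, and Orlik–Strauch [OS1] proved that $\operatorname{Ind}_P^G\sigma$ is irreducible if $\sigma$ is finite-dimensional and $\Delta(\sigma')$ is simple.
* Orlik–Strauch [OS2, Theorem 5.8], [OS3] proved that $\mathcal F_P^G(L(\tau),V)$ is irreducible if $P$ is maximal and $V$ is irreducible. They assume that $\mathbf G$ is split, that $p>2$ if there is a component of type $B$, $C$ or $F_4$, and that $p>3$ if there is one of type $G_2$.
* Abe–Herzig [AH, Appendix] removed the splitness assumption and kept the restrictions on $p$. Ardakov–Schmidt [AS, Theorem 7.2.2] allow all $p$ for the modules of trivial infinitesimal character attached to certain smooth Schubert varieties.
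* Other sufficient conditions come from [Ly] and from Ardakov's induction equivalence [Ar]. I know of no earlier necessary and sufficient criterion for general infinite-dimensional $\sigma$.

Linden [Li1] defined functors $\dot{\mathcal F}_H^G$ in any characteristic which generalize those of Orlik–Strauch. He proved that they are left exact and expected them to be exact [Li1, Theorem 5.15, Remark 5.16]. I know of no earlier analogue of the irreducibility theorems above for $\operatorname{char}F=p$.

### New results

**Theorem A.** *Linden's functor $\dot{\mathcal F}_H^G$ is exact and faithful.*

**Theorem B.** *Let $F$, $p$ and $\mathbf G$ be arbitrary.*

1. *Every nonzero closed subrepresentation of $\operatorname{Ind}_P^G(\tau'\otimes V)$ has nonzero intersection with $\mathcal F_P^G(L(\tau),V)$.*
2. *If $P$ is maximal for $L(\tau)$, then $V_1\mapsto\mathcal F_P^G(L(\tau),V_1)$ is a bijection from the subrepresentations of $V$ to the closed subrepresentations of $\mathcal F_P^G(L(\tau),V)$. In particular, $\mathcal F_P^G(L(\tau),V)$ is irreducible if and only if $V$ is.*

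Call a $U(M)$-module $Y$ *nondegenerate* if every vector of $\Delta(Y)$ killed by $U(N)_+$ lies in $1\otimes Y$.

**Theorem C.** *Let $\sigma$ be a representation of $M$ with a central character. If $\operatorname{char}F=0$, assume that $\sigma$ is admissible and has an infinitesimal character. If $\operatorname{char}F=p$, assume that $\sigma$ is quasi-admissible (§4.3). Then*
$$\operatorname{Ind}_P^G\sigma\ \text{ is irreducible}\iff \sigma\ \text{ is irreducible and }\ \sigma'\ \text{ is nondegenerate}.$$
*If $\operatorname{char}F=0$ and $\sigma'$ is nondegenerate, every closed subrepresentation of $\operatorname{Ind}_P^G\sigma$ is induced from a closed subrepresentation of $\sigma$.*

In characteristic $0$, every absolutely irreducible admissible $\sigma$ has central and infinitesimal characters [DS, Theorem 1.1]. In any characteristic, $\sigma$ is quasi-admissible if $\sigma'$ is finitely generated over the distribution algebra of a compact open subgroup.

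For the next statement let $\operatorname{char}F=0$. Over $\bar K$, choose a Cartan subalgebra $\mathfrak t\subset\mathfrak m$ and a Borel subalgebra between $\mathfrak t$ and $\mathfrak p$. Let $\rho$ be the half-sum of the positive roots. Say that $\sigma$ satisfies $(\ast)$ if the centre of $U(\mathfrak m)$ acts on $\sigma'$ as it does on the $\mathfrak m$-Verma module of a highest weight $\lambda$ with
$$\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{>0}\quad\text{for all roots }\alpha\text{ of }\mathfrak n .$$

**Corollary.**

1. *If $\sigma$ is admissible, absolutely irreducible and satisfies $(\ast)$, then $\operatorname{Ind}_P^G\sigma$ is irreducible.*
2. *Let $F=\mathbb Q_p$, and let $\Pi$ be an absolutely irreducible admissible Banach representation of $M$ whose locally analytic vectors satisfy $(\ast)$. Then the continuous parabolic induction of $\Pi$ is irreducible.*

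Now let $\operatorname{char}F=p$, and let $\mathbf G$ be split with Borel subgroup $B=TN$. A central extension by a split torus does not change the principal series, so we assume that the derived group is simply connected. Let $\chi$ be a locally analytic character of $T$. Near $1$, $\chi^{-1}$ agrees with a unique $\lambda\in X^*(\mathbf T)\otimes\mathbb Z_p$ [Li2, Introduction]. Write $\Delta(\lambda)$ and $L(\lambda)$ for the $U$-modules $\Delta(\chi^{-1})$ and $L(\chi^{-1})$. Put $\Pi(\chi)=\mathcal F_B^G(L(\chi^{-1}),K)$.

**Theorem D.**

1. *$\operatorname{Ind}_B^G\chi$ is irreducible if $\langle\lambda,\alpha^\vee\rangle=-1$ for all simple roots $\alpha$. Otherwise it has infinite length.*
2. *There is an explicit isomorphism $\Pi(\chi)\cong\mathcal F_P^G(L(\tau),V)$, with $P$ maximal for $L(\tau)$ and $V$ a smooth principal series of $M$. The representation $\Pi(\chi)$ has finite length and a unique irreducible subrepresentation. This subrepresentation lies in every nonzero closed subrepresentation of $\operatorname{Ind}_B^G\chi$.*
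3. *For every $d\ge0$, $\operatorname{Ind}_B^G\chi$ has a finite filtration by closed subrepresentations whose quotients are of two kinds:*
   * *the $\Pi(\chi\beta)$, where $\beta$ runs over the sums of positive roots with $\operatorname{ht}\beta\le d$, each occurring $[\Delta(\lambda):L(\lambda-\beta)]$ times;*
   * *representations $\dot{\mathcal F}_B^G(\widehat X)$, where $\widehat X$ is the completion of a subquotient of $\Delta(\lambda)$ all of whose weights $\lambda-\beta$ have $\operatorname{ht}\beta>d$.*

Part 3 replaces the Jordan–Hölder series. I do not prove that every irreducible subquotient of a principal series of infinite length occurs in some $\Pi(\chi\beta)$.

### Method

Following [ST1, Fr, OS1, OS2], we decompose a Banach completion of the dual of an induced representation into twists of one module over a completed hyperalgebra. There are three new points.

First, noetherianity, which is unavailable in characteristic $p$, is not needed. It is enough that maximal submodules are closed.

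Second, for Theorem B it suffices to separate the twists in the limit of small radius. In that limit the stabilizer of the module is a subgroup of $G$ containing $P$, hence a parabolic subgroup. This replaces the integrality computations that force the restrictions on $p$ in [OS2].

Third, the Shapovalov operators satisfy polynomial equations. Hence nondegeneracy passes to all Banach quotients.

## 2. Banach completions of the hyperalgebra

Let $H$ be a locally $F$-analytic group. Choose coordinates $x=(x_1,\dots,x_d)$ at $1$ that identify an open subgroup with $(\varpi\mathfrak o)^d$, with multiplication given by a formal group law over $\mathfrak o$ [Se, Part II, IV.8]. Let $(\xi_I)$ be the basis of $U(H)$ dual to the monomials $x^I$. Then
$$\xi_I\xi_J\in\binom{I+J}{I}\xi_{I+J}+\sum_{|I'|<|I|+|J|}\mathfrak o\,\xi_{I'} .\tag{1}$$
For $n\ge1$ put
$$r_n=|\varpi|^n,\qquad H_n=\{h:|x_i(h)|<r_n\text{ for all }i\},\qquad \Big\|\sum a_I\xi_I\Big\|_n=\max_I|a_I|r_n^{-|I|}.$$
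By (1) this norm is submultiplicative. Let $A_n(H)$ be the completion of $U(H)$. It is functorial for homomorphisms given by power series over $\mathfrak o$.

The dual of $A_n(H)$ consists of the series $\sum c_Ix^I$ with $|c_I|r_n^{|I|}$ bounded, and it embeds in $C^{\rm la}(H_n,K)$. This embedding is the transpose of the continuous algebra homomorphism
$$D(H_n)\to A_n(H),\qquad\mu\mapsto\sum\mu(x^I)\xi_I .$$
In particular $h\in H_n$ gives $\delta_h=\sum x(h)^I\xi_I\in A_n(H)$, and the $\delta_h$ span a dense subspace by Hahn–Banach. So for closed subspaces and continuous maps of Banach modules, compatibility with $H_n$, with $U(H)$ and with $A_n(H)$ are equivalent.

If $H_0\supset H_1$ is a compact open subgroup, then $D(H_0)$ maps densely to the Banach $A_n(H)$-module
$$D_n(H_0)=\bigoplus_{h\in H_n\backslash H_0}A_n(H)\delta_h .$$
Every bounded subset of $C^{\rm la}(H_0,K)$ is a bounded subset of $D_n(H_0)'$ for all large $n$. So every continuous seminorm on $D(H_0)$ is dominated by the norm of $D_n(H_0)$ for all large $n$. In particular, the norms $\|\cdot\|_n$ define the topology that $D(H)$ induces on $U(H)$.

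**Lemma 2.1.** *Let $C$ be a finitely generated Banach module over a Banach algebra $A$. Every $A$-linear map from $C$ to a Banach module is continuous, and every maximal submodule of $C$ is closed.*

*Proof.* Let $c_1,\dots,c_k$ be generators. The surjection $A^k\to C$ is open, which gives the first claim. It also shows that a dense submodule contains elements $c_i-\sum_ja_{ij}c_j$ with all $\|a_{ij}\|<1$. The matrix $1-(a_{ij})$ is invertible, so these elements generate $C$. Thus a maximal submodule is not dense, and so it is closed. ∎

The next lemma is a form of the usual weight argument.

**Lemma 2.2.** *Let $C=\widehat\bigoplus_{k\ge0}C_k$ be a $c_0$-sum of Banach spaces. Let $z$ act on $C_k$ by $ct^{-k}$, where $c\in K^\times$ and $t\in\mathfrak o^\times$ is not a root of unity. Then every closed $z$-stable subspace $Z$ is graded, that is, $Z=\widehat\bigoplus_k(Z\cap C_k)$.*

*Proof.* Polynomials are uniformly dense in $C(\mathfrak o,K)$, by Kaplansky's theorem. So for every continuous $\varphi:\mathfrak o\to K$, the operator acting by $\varphi(t^{-k})$ on $C_k$ preserves $Z$. Take for $\varphi$ the indicator functions of balls shrinking to $t^{-j}$. The corresponding operators converge pointwise to the projection onto $C_j$. ∎

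## 3. Proof of Theorem A

In this section, as in [Li1, §5], $G$ is any locally $F$-analytic group, and $H$ is a Lie subgroup with $G=G_0H$ for some compact open subgroup $G_0$. Let $D(\dot{\mathfrak g},H)\subset D(G)$ be the subalgebra generated by $U(G)$ and $D(H)$. Let $X$ be a separately continuous $D(\dot{\mathfrak g},H)$-module on a nuclear Fréchet space. By definition,
$$\dot{\mathcal F}_H^G(X)=\big(D(G)\,\widehat\otimes_{D(\dot{\mathfrak g},H),\iota}\,X\big)'_b .$$

By [Li1, Theorem 3.24], $D(G)\widehat\otimes_{D(H),\iota}X$ is the dual of $\operatorname{Ind}_H^GX'$. The Dirac distributions span a dense subspace of $D(G)$. Hence $\dot{\mathcal F}_H^G(X)$ is the closed subspace of those $f\in\operatorname{Ind}_H^GX'$ such that
$$u\big(y\mapsto\langle f(gy),v\rangle\big)=\langle f(g),uv\rangle\qquad(g\in G,\ u\in U(G),\ v\in X).\tag{2}$$
This condition is local on $G/H$.

**Lemma 3.1.** *Let $g\in G$.*

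1. *If $f\in\dot{\mathcal F}_H^G(X)$ and $f(g)=0$, then $f$ vanishes near $gH$.*
2. *Evaluation at $g$ maps $\dot{\mathcal F}_H^G(X)$ onto $X'$.*

*Proof.* If $f(g)=0$, then by (2) the Taylor series of $f$ at $g$ vanishes. This proves part 1.

For part 2 we may take $g=1$. Let $e\in X'$. The action $U(G)\times X\to X$ is jointly continuous, because $U(G)$ is metrizable and $X$ is Fréchet. So
$$|\langle e,uv\rangle|\le\|u\|_n\,q(v)$$
for some $n$ and some continuous seminorm $q$. Thus $u\mapsto\langle e,uv\rangle$ extends to a functional $\ell_v\in A_n(G)'$, and $\ell_{uv}(a)=\ell_v(au)$.

Define $\phi:G_n\to X'$ by $\langle\phi(g),v\rangle=\ell_v(\delta_g)$. This is a bounded power series with values in the Banach space of $q$-bounded functionals. It satisfies (2) on $G_n$, since both sides equal $\ell_v(\delta_gu)$.

By (2), the functions $h\mapsto\phi(gh)$ and $h\mapsto h^{-1}\phi(g)$ have the same Taylor series at $1\in H$. Both are given by their Taylor series on a neighbourhood of $1$ that is independent of $g\in G_n$. For the first this is clear. For the second it holds because $\phi(G_n)$ is bounded and the orbit map $X'\to C^{\rm la}(H\cap G_0,X')$ is continuous [Li1, Lemma 3.12]. After increasing $n$, we therefore have $\phi(gh)=h^{-1}\phi(g)$ for all $g\in G_n$ and $h\in H\cap G_n$.

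Put $f(gh)=h^{-1}\phi(g)$ for $g\in G_n$ and $h\in H$, and put $f=0$ outside $G_nH$. Then $f\in\operatorname{Ind}_H^GX'$ and $f(1)=e$. Condition (2) at $gh$ follows from (2) at $g$, because $h(uv)=\operatorname{Ad}(h)(u)\,hv$. ∎

*Proof of Theorem A.* Faithfulness follows from Lemma 3.1(2). Left exactness is [Li1, Theorem 5.15]. It remains to show that $\dot{\mathcal F}_H^G(X)\to\dot{\mathcal F}_H^G(X_1)$ is surjective for every closed submodule $X_1\subset X$. The map is then strict by the open mapping theorem.

Let $f_1\in\dot{\mathcal F}_H^G(X_1)$ and $g\in G$. By Hahn–Banach and Lemma 3.1(2), there is $f\in\dot{\mathcal F}_H^G(X)$ with $f(g)|_{X_1}=f_1(g)$. By Lemma 3.1(1), $f$ lifts $f_1$ near $gH$. Since $G/H$ is profinite, we can glue finitely many such local lifts along a partition into compact open sets. ∎

## 4. Verma modules and Banach models

### 4.1. Integral structure

We return to the reductive group $\mathbf G$. Choose a maximal split torus $\mathbf S\subset\mathbf M$ and a cocharacter $\gamma$ of $\mathbf S$ that has centralizer $\mathbf M$ and positive weights on $\operatorname{Lie}\mathbf N$.

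Let $\mathcal G$ be the smooth affine $\mathfrak o$-model of $\mathbf G$ attached to a special point of the apartment of $\mathbf S$. Put $G_0=\mathcal G(\mathfrak o)$, $P_0=G_0\cap P$ and $M_0=G_0\cap M$. Then $G=G_0P$, and $\gamma$ extends to a cocharacter of $\mathcal G$ [Ti, 3.3–3.5]. By [CGP, 2.1.8], $\gamma$ defines smooth closed subgroups $\bar{\mathcal N},\mathcal M,\mathcal N$ whose product is open in $\mathcal G$.

We use coordinates on the formal completions of these three groups, and the product coordinates for $\mathcal G$. On $\bar{\mathcal N}$ we choose the coordinates to be regular functions that are homogeneous for $\gamma$. They are then polynomial coordinates on all of $\bar{\mathbf N}$.

Write $A_n=A_n(G)$. The congruence subgroup $G_n=\bar N_nP_n$ is normal in $G_0$, and $\operatorname{Ad}(G_0)$ acts isometrically on $A_n$. Moreover $A_n=A_n(\bar N)\,\widehat\otimes\,A_n(P)$.

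For a module $C$ over $U$ or $A_n$, let ${}^gC$ be the space $C$ with $a$ acting as $\operatorname{Ad}(g^{-1})a$. Here $g\in G$ in the first case and $g\in G_0$ in the second.

### 4.2. Verma modules

Let $U(\bar N)_k$ and $U(N)_k$ be the subspaces of $\gamma$-weight $-k$ and $k$ respectively. They have the same finite dimension $d_k$. The module $\Delta(Y)$ is graded by *depth*, with $\Delta(Y)_k=U(\bar N)_k\otimes Y$. The Shapovalov map is
$$s_k:\Delta(Y)_k\to\operatorname{Hom}_K(U(N)_k,Y),\qquad s_k(v)(u)=uv .$$
It is given by a $d_k\times d_k$ matrix $\Sigma_k$ over $U(M)$ that does not depend on $Y$.

By the triangular decomposition of $U$, the space $R(Y)=\bigoplus_k\ker s_k$ is the largest graded submodule of $\Delta(Y)$ that vanishes in depth $0$. Vectors of minimal depth in $R(Y)$ are killed by $U(N)_+$. Hence $Y$ is nondegenerate if and only if $R(Y)=0$. Also $L(\tau)=\Delta(\tau)/R(\tau)$.

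**Lemma 4.1.** *Let $Y$ be nondegenerate. If $\operatorname{char}F=0$, assume that $Y$ has an infinitesimal character. Then every $U(M)$-module killed by $\operatorname{Ann}(Y)$ is nondegenerate.*

*Proof.* We first show that, in suitable bases, the endomorphism $\Sigma_k$ of $Y^{d_k}$ is algebraic over $K$.

In characteristic $p$, $U(M)$ is the union of the finite-dimensional distribution algebras of the Frobenius kernels. So the matrix $\Sigma_k$ is itself algebraic.

In characteristic $0$, symmetrization and the Killing form identify the $\mathfrak m$-module $E=U(\bar N)_k$ with the dual of $U(N)_k$. Then $s_k$ is an endomorphism of the $\mathfrak m$-module $E\otimes Y$, natural in $Y$. Hence $\Sigma_k\in(\operatorname{End}E\otimes U(\mathfrak m))^{\mathfrak m}$. This algebra, studied by Kostant, is a finite module over the centre of $U(\mathfrak m)$: pass to the associated graded and use Hilbert's finiteness theorem for covariants. So $\Sigma_k$ is algebraic on $Y^{d_k}$.

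Since $s_k$ is injective, its minimal polynomial $\mu$ satisfies $\mu(0)\ne0$. The entries of $\mu(\Sigma_k)$ lie in $\operatorname{Ann}(Y)$. So $s_k$ is bijective for every module killed by $\operatorname{Ann}(Y)$. ∎

Let $\sigma$ be a representation of $M$, and put $\mathcal V=(\operatorname{Ind}_P^G\sigma)'$. For $g\in G$ and $\ell\in\sigma'$, let $[g,\ell]\in\mathcal V$ be the functional $f\mapsto\ell(f(g))$. These functionals span a dense subspace.

We identify compactly supported locally analytic functions $\bar N\to\sigma$ with the elements of $\operatorname{Ind}_P^G\sigma$ supported in $\bar NP$. On them $\bar N$ acts by translation, and $M$ acts by
$$(mf)(\bar n)=m\,f(m^{-1}\bar nm).\tag{3}$$

The map $u\otimes\ell\mapsto u[1,\ell]$ embeds $\Delta(\sigma')$ in $\mathcal V$. Indeed, $U(\bar N)\otimes\sigma'$ pairs with $f$ through the Taylor coefficients of $f|_{\bar N}$ at $1$. An element $b\in P$ acts on the image by $b(u\otimes\ell)=\operatorname{Ad}(b)u\otimes b\ell$. The group $M$ preserves depth. The group $N$ acts algebraically, so it preserves every $U$-submodule. Hence $R(\sigma')$ is $P$-stable.

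Define the closed subrepresentation
$$\mathcal F(\sigma)=\{f\in\operatorname{Ind}_P^G\sigma:\ \langle gr,f\rangle=0\ \text{ for all } g\in G,\ r\in R(\sigma')\}.$$
For $\sigma=\tau'\otimes V$ we have $R(\sigma')=R(\tau)\otimes V'$, and
$$\mathcal F_P^G(L(\tau),V):=\mathcal F(\tau'\otimes V)$$
is the definition of Orlik–Strauch. Lemma 7.1 identifies it with a value of Linden's functor.

Let $\operatorname{Pol}(\sigma)\subset K[\bar{\mathbf N}]\otimes\sigma$ be the space of polynomials annihilated by $R(\sigma')$. It contains the constants. It is stable under $M$ and $U(\bar N)$, hence also under $\bar N$.

**Lemma 4.2.** *If $\phi\in\operatorname{Pol}(\sigma)$ and $\Omega\subset\bar N$ is compact open, then $1_\Omega\phi\in\mathcal F(\sigma)$.*

*Proof.* Put $f=1_\Omega\phi$ and let $r\in R(\sigma')$. If $g\notin\Omega P$, then $f$ vanishes near $g$, so $\langle gr,f\rangle=0$. If $g=\bar nb$ with $\bar n\in\Omega$ and $b\in P$, then $\langle gr,f\rangle=\langle br,\bar n^{-1}\phi\rangle=0$. ∎

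### 4.3. Banach models

A *model of level $n$* for $\sigma$ is a finitely generated Banach $A_n(M)$-module $Y$, together with a continuous $M_n$-equivariant map $\sigma'\to Y$ with dense image. This map is then $U(M)$-linear, and its transpose embeds $Y'$ in $\sigma$.

We call $\sigma$ *quasi-admissible* if, for each continuous seminorm $q$ on $\sigma'$ and all large $n$, there is a model of level $n$ whose norm dominates $q$.

**Lemma 4.3.** *The representation $\sigma$ is quasi-admissible in each of the following cases:*

1. *$\sigma=\tau'\otimes V$;*
2. *$\sigma'$ is finitely generated over $D(M_0)$;*
3. *$\operatorname{char}F=0$ and $\sigma$ is admissible.*

*Proof.* In case 1, take $Y=\tau\otimes V_0'$, where $V_0\subset V$ is a large finite-dimensional subspace. This is a model once $M_n$ fixes $V_0$ and the matrix coefficients of $\tau$ lie in $A_n(M)'$.

Put $D_n=D_n(M_0)$. In case 2, write $\sigma'=D(M_0)^k/J$ and take $Y=D_n^k/\bar J$, where $\bar J$ is the closure of the image of $J$.

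In case 3, let $D(M_0)=\varprojlim D_{(r)}$ be a Fréchet–Stein presentation, and write $\sigma'=\varprojlim\sigma'_{(r)}$ [ST2]. Choose $r$ such that the norm of $\sigma'_{(r)}$ dominates $q$. For each large $n$ there is $r'$ such that the identity of $D(M_0)$ extends to continuous maps $D_{(r')}\to D_n\to D_{(r)}$. Write $\sigma'_{(r')}=D_{(r')}^k/J$ and put $Y=D_n^k/\bar J$. We obtain continuous maps $\sigma'\to Y\to\sigma'_{(r)}$, the first of which is equivariant and has dense image. ∎

For a Banach $A_n(M)$-module $Y$ put
$$\Delta^{[n]}(Y)=A_n\,\widehat\otimes_{A_n(P)}\,Y=A_n(\bar N)\,\widehat\otimes_K\,Y=\widehat\bigoplus_k\Delta(Y)_k .$$
It is finitely generated over $A_n$ if $Y$ is finitely generated over $A_n(M)$.

Fix $t\in1+\varpi^{n+1}\mathfrak o$ that is not a root of unity, and put $z=\gamma(t)\in M_n$. In all our applications $z$ acts on $Y$ by a scalar. Lemma 2.2 then shows that **closed submodules of $\Delta^{[n]}(Y)$ are graded**.

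Let $C_n\ni1$ be a set of representatives for $G_0/G_nP_0$. For a model $Y$ of level $n$, define the finitely generated Banach $A_n$-module
$$\mathcal Y=\bigoplus_{g\in C_n}{}^g\Delta^{[n]}(Y).$$

**Proposition 4.4.** *There is a continuous $G_n$-equivariant map $\pi:\mathcal V\to\mathcal Y$ with dense image, which has the following properties.*

1. *Its transpose embeds $\mathcal Y'$ in $\operatorname{Ind}_P^G\sigma$. The summand indexed by $g$ consists of the $f$ supported in $g\bar N_nP$ with $f(g\bar n)=\sum_Ix(\bar n)^Ie_I$, where $e_I\in Y'$ and $\|e_I\|r_n^{|I|}$ is bounded.*
2. *For every closed subrepresentation $W$, the space $W\cap\mathcal Y'$ is the annihilator of a closed $A_n$-submodule $Z_W\subset\mathcal Y$.*
3. *For every $f\in\operatorname{Ind}_P^G\sigma$ there is a continuous seminorm $q$ on $\sigma'$ such that $f\in\mathcal Y'$ whenever $n$ is large and the norm of $Y$ dominates $q$.*

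*Proof.* We have $G=\bigsqcup_{g\in C_n}g\bar N_nP$. Hence $\operatorname{Ind}_P^G\sigma=\bigoplus_gC^{\rm la}(\bar N_n,\sigma)$ and $\mathcal V=\bigoplus_gD(\bar N_n)\widehat\otimes\sigma'$. Define $\pi$ on each summand as the tensor product of $D(\bar N_n)\to A_n(\bar N)$ and $\sigma'\to Y$. It has dense image and satisfies part 1.

Let $y\in G_n=\bar N_nP_n$, and let $\ell\in\sigma'$ have image $\bar\ell\in Y$. Then $\pi[gy,\ell]=\delta_y\bar\ell$ in the summand indexed by $g$. For $h\in G_n$ we have $h[gy,\ell]=[g(g^{-1}hg)y,\ell]$. So $\pi$ is $G_n$-equivariant, and therefore also $U$-linear.

For part 2, take $Z_W=\overline{\pi(W^\perp)}$. It is closed and $G_n$-stable, hence a submodule. Its annihilator is $W\cap\mathcal Y'$ because $W=W^{\perp\perp}$.

For part 3, note that $f|_{G_0}$ is locally analytic with values in a Banach space $E$ continuously embedded in $\sigma$. Let $q$ be the seminorm defined by the unit ball of $E$. By compactness, for large $n$ each function $y\mapsto f(gy)$ with $g\in G_0$ is given on $G_n$ by an $E$-valued power series whose coefficients satisfy the bound in part 1. ∎

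## 5. Proof of Theorem B

Write $L=L(\tau)=\bigoplus_kL_k$. Throughout, $n$ is large enough for $\tau$ to be a model of level $n$ for $\tau'$. The centre of $M$ acts on $\tau$ by scalars.

A maximal submodule of $\Delta^{[n]}(\tau)$ is closed by Lemma 2.1, hence graded. It vanishes in depth $0$, so it equals $\overline{R(\tau)}$. Thus
$$L^{[n]}=\Delta^{[n]}(\tau)/\overline{R(\tau)}=\widehat\bigoplus_kL_k$$
is the unique simple quotient of $\Delta^{[n]}(\tau)$. It is simple as an abstract $A_n$-module. An endomorphism of it preserves the $z$-eigenspace $L_0=\tau$, which generates. So $\operatorname{End}_{A_n}(L^{[n]})=K$.

For every Banach $A_n$-module $C$ we have
$$\operatorname{Hom}_{A_n}(L^{[n]},C)=\operatorname{Hom}_U(L,C).\tag{4}$$
Indeed, a $U$-linear map $L\to C$ is $A_n(P)$-linear on $\tau$, by density. So it extends to $\Delta^{[n]}(\tau)$, and the extension kills $R(\tau)$.

Inside $\prod_kL_k$ we have $L^{[n+1]}\subset L^{[n]}$. The intersection $\widehat L=\bigcap_nL^{[n]}$ is the completion of $L$ for the norms of all the $L^{[n]}$. The norms of the $\Delta^{[n]}(\tau)$ define the topology that $\Delta(\tau)$ inherits from $(\operatorname{Ind}_P^G\tau')'$. So $P$ acts on $L$ by continuous operators, and this action extends to $\widehat L$.

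**Proposition 5.1.** *The sets*
$$\Gamma_n=\{g\in G_0:{}^gL^{[n]}\cong L^{[n]}\}$$
*form a decreasing sequence of subgroups with $\Gamma_n\supset G_nP_0$. If $P$ is maximal for $L$, then $\bigcap_n\Gamma_n=P_0$.*

*Proof.* Clearly $\Gamma_n$ is a subgroup. It contains $G_n$, which acts on $A_n$ by inner automorphisms. By (4), the space $\operatorname{Hom}_U(L,{}^gL^{[n]})$ has dimension $1$ if $g\in\Gamma_n$ and is zero otherwise. It is nonzero for $g\in P_0$, because $P$ acts on $L$. These spaces decrease with $n$, so the $\Gamma_n$ decrease.

Consider the subgroup
$$Q=\{g\in G:{}^g\widehat L\cong\widehat L\ \text{ as abstract $U$-modules}\}.$$
It contains $P$. It also contains $\bigcap_n\Gamma_n$. Indeed, for $g$ in this intersection the lines $\operatorname{Hom}_U(L,{}^gL^{[n]})$ all coincide. A generator extends to compatible isomorphisms $L^{[n]}\to{}^gL^{[n]}$, and these induce an isomorphism $\widehat L\to{}^g\widehat L$.

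By Tits' theorem on subgroups containing a minimal parabolic subgroup [Bo, 21.15–21.16], we have $Q=\mathbf Q(F)$ for a parabolic $F$-subgroup $\mathbf Q\supset\mathbf P$. We show that $U(Q)$ acts locally finitely on $L$. Maximality then gives $Q=P$, as required.

First, $L$ is exactly the space of $U(S)$-finite vectors of $\widehat L$. Each $L_k$ is finite-dimensional and $U(S)$-stable. Conversely, $\delta_z$ lies in the closure of $U(S)$ in $A_n$. So a finite-dimensional $U(S)$-stable subspace of $L^{[n]}$ is graded by Lemma 2.2, and therefore lies in $L$.

Fix a minimal parabolic $F$-subgroup between $\mathbf S$ and $\mathbf P$. Let $w\in Q$ represent the longest element of the relative Weyl group of the Levi subgroup of $\mathbf Q$. Since $w$ normalizes $S$, an isomorphism ${}^w\widehat L\cong\widehat L$ restricts to ${}^wL\cong L$. The algebra $U(P)$ acts locally finitely on $L$, and hence so does $U(wPw^{-1})$. But $wPw^{-1}\supset\bar N\cap Q$, and $U(Q)=U(\bar N\cap Q)\,U(P)$. So $U(Q)$ acts locally finitely. ∎

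Now let $\sigma=\tau'\otimes V$, and use the models $Y=\tau\otimes V_0'$ of Lemma 4.3. Put $L^\vee=\operatorname{Pol}(\tau')$, the graded dual of $L$. The module $\mathcal Y$ has the semisimple quotient
$$\mathcal S=\bigoplus_{g\in C_n}{}^gL^{[n]}\otimes V_0' .$$
We claim that
$$\mathcal F(\sigma)\cap\mathcal Y'=\mathcal S'.\tag{5}$$
The inclusion $\subset$ holds because $\pi$ maps $gR(\sigma')$ onto $R(\tau)\otimes V_0'$ in the summand indexed by $g$.

Conversely, each element of $\mathcal S'$ is the weak-$*$ limit of its truncations to bounded depth. These truncations are finite sums of translates of functions $1_{\bar N_n}\phi\otimes v$, with $\phi\in L^\vee$ and $v\in V_0$. They lie in $\mathcal F(\sigma)$ by Lemma 4.2, and $\mathcal F(\sigma)\cap\mathcal Y'$ is weak-$*$ closed by Proposition 4.4(2). This proves (5).

*Proof of Theorem B(1).* Let $W\neq0$ be a closed subrepresentation. Choose $V_0$ and $n$ with $W\cap\mathcal Y'\neq0$. Then $Z_W$ lies in a maximal submodule $Z$ of $\mathcal Y$, and $Z$ is closed. Since $L^{[n]}$ is the unique simple quotient of $\Delta^{[n]}(\tau)$, the map $\mathcal Y\to\mathcal Y/Z$ factors through $\mathcal S$. By (5), $0\ne(\mathcal Y/Z)'\subset W\cap\mathcal F(\sigma)$. ∎

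*Proof of Theorem B(2).* Let $W\subset\mathcal F(\sigma)$ be a closed subrepresentation.

**Step 1: $W$ is stable under multiplication by locally constant functions on $G/P$.** Let $f\in W$, and let $\Omega\subset G/P$ be compact open. Then $\Omega$ is $G_m$-stable for some $m$. By Proposition 5.1 and compactness, $\Gamma_n\subset G_mP_0$ for all large $n$. Choose $V_0$ and such an $n$ with $f\in\mathcal Y'$. Then $\Omega$ is a union of sets $g\Gamma_nP/P$ with $g\in G_0$.

By (5), $W\cap\mathcal Y'$ is the annihilator of a submodule of the semisimple module $\mathcal S$. Every submodule is stable under the projections onto the isotypic components. The summands indexed by $g$ and $g'$ lie in the same isotypic component exactly when $g\Gamma_n=g'\Gamma_n$. So the transposes of these projections are the multiplications by the indicator functions of the sets $g\Gamma_nP$. Hence $1_\Omega f\in W$.

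**Step 2: identification of $W$.** Put
$$V_W=\{v\in V:\ 1_\Omega\phi\otimes v\in W\ \text{ for all }\phi\in L^\vee\text{ and all compact open }\Omega\subset\bar N\}.$$
By (3) this is a subrepresentation of $V$. The truncation argument used for (5) shows that $\mathcal F_P^G(L,V_W)\subset W$.

Conversely, let $f\in W$, and choose $V_0$ and $n$ with $f\in\mathcal S'$. By Step 1, $f$ is a sum of translates of elements of $W\cap(L^{[n]}\otimes V_0')'$. This intersection is the annihilator of a submodule of $L^{[n]}\otimes V_0'$. Since $L^{[n]}$ is simple with endomorphism ring $K$, the intersection equals $(L^{[n]})'\otimes V_1$ for a subspace $V_1\subset V_0$.

In particular $1_{\bar N_n}\phi\otimes v\in W$ for all $\phi\in L^\vee$ and $v\in V_1$. Translation by $\bar N$ and Step 1 give $V_1\subset V_W$. So $f$ takes its values in $\tau'\otimes V_W$. Therefore $W=\mathcal F_P^G(L,V_W)$.

Finally, the map $V_1\mapsto\mathcal F_P^G(L,V_1)$ is injective. By Lemma 4.2, evaluation at $1$ maps $\mathcal F_P^G(L,V_1)$ onto $\tau'\otimes V_1$. ∎

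## 6. Proof of Theorem C and the Corollary

The next lemma adapts an argument of [OS1] to infinite-dimensional $Y$ and arbitrary characteristic.

**Lemma 6.1.** *Let $Y$ be a nondegenerate Banach $A_n(M)$-module, and let $g\in G_0$. If $\operatorname{Ad}(g)U(N)_+$ kills a nonzero vector $v\in\Delta^{[n]}(Y)$, then $g\in G_nP_0$.*

*Proof.* The product $\widetilde\Delta=\prod_k\Delta(Y)_k$ is a $U$-module. Every $\bar n\in\bar N$ acts on it by $\delta_{\bar n}=\sum_Ix(\bar n)^I\xi_I$. We have
$$\delta_{\bar n}\delta_{\bar n'}=\delta_{\bar n\bar n'},\qquad\delta_{\bar n}u=\operatorname{Ad}(\bar n)(u)\,\delta_{\bar n}\quad(u\in U).$$
Indeed, in each depth these are polynomial identities in $\bar n$ and $\bar n'$, and they hold on the Zariski dense subgroup $\bar N_n$.

By the Bruhat decomposition, $g=\bar nmwb$ with $\bar n\in\bar N$, $m\in M$, $w\in N_G(\mathbf S)$ and $b\in P$. The vector $v'=\delta_{\bar n}^{-1}v\in\widetilde\Delta$ is nonzero and is killed by $\operatorname{Ad}(mw)U(N)_+$.

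Suppose that $w\notin M$. Then $\gamma$ and $w\gamma$ are distinct Weyl conjugates, so they do not lie in a common closed chamber. Hence some relative root $\alpha$ satisfies $\langle\alpha,\gamma\rangle<0<\langle\alpha,w\gamma\rangle$. Let $\mathbf H$ be the conjugate by $m$ of the root group of $\alpha$. It is a smooth subgroup of $\bar{\mathbf N}$ of positive dimension, and $U(H)_+v'=0$. Since $\gamma$ normalizes $\mathbf H$, each homogeneous component of $v'$ is killed by $U(H)_+$. So $U(H)_+u=0$ for some nonzero $u\in U(\bar N)$.

This is impossible. Choose formal coordinates on $\bar N$ in which $H$ is a coordinate subspace containing the first axis, and let $p^s$ exceed the order of $u$. We have $\binom{p^s+j}{j}\equiv1\pmod p$ for $j<p^s$. The leading term in (1) is the same in any coordinates, so $\xi_{(p^s,0,\dots,0)}u\ne0$.

Therefore $w\in M$, and $v'$ is killed by $U(N)_+$. By nondegeneracy, $v'\in Y$. So
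$$v=\sum_Ix(\bar n)^I\,\xi_I\otimes v' .$$
This lies in $A_n(\bar N)\widehat\otimes Y$ only if $|x_i(\bar n)|<r_n$ for all $i$. Hence $\bar n\in\bar N_n$ and $g\in G_nP_0$. ∎

**Proposition 6.2.** *Let $\sigma$ be as in Theorem C, with $\sigma'$ nondegenerate. Then every nonzero closed subrepresentation $W\subset\operatorname{Ind}_P^G\sigma$ contains $\operatorname{Ind}_P^G\sigma_1$ for some nonzero closed subrepresentation $\sigma_1\subset\sigma$.*

*Proof.* By Lemma 4.3 and Proposition 4.4 there is a model $Y$, of some level $n$, with $W\cap\mathcal Y'\ne0$. The image of $\sigma'$ is dense in $Y$. So $z$ acts on $Y$ by a scalar, and $\operatorname{Ann}(\sigma')$ kills $Y$. By Lemma 4.1, all quotients of $Y$ are nondegenerate.

We first determine the simple quotients of $\Delta^{[n]}(Y)$. A maximal submodule $Z$ is closed and graded. Let $Z_0\subset Y$ be its part of depth $0$, and put $Y_1=Y/Z_0$. The image of $Z$ in $\Delta^{[n]}(Y_1)$ is graded and vanishes in depth $0$. It is therefore zero, because $R(Y_1)=0$. Thus $\Delta^{[n]}(Y)/Z=\Delta^{[n]}(Y_1)$.

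Now choose a simple quotient $C$ of the nonzero finitely generated module $\mathcal Y/Z_W$. It is a Banach module by Lemma 2.1, and $C'\subset W$. Some summand ${}^g\Delta^{[n]}(Y)$ maps onto $C$. So $C={}^g\Delta^{[n]}(Y_1)$ for a nonzero Banach quotient $Y_1$ of $Y$.

If the summand indexed by $g'$ also has nonzero image, then $C$ contains a nonzero vector killed by $\operatorname{Ad}(g')U(N)_+$. Lemma 6.1 gives $g^{-1}g'\in G_nP_0$, so $g'=g$. Thus $\mathcal Y\to C$ vanishes on all summands but one.

Choose $0\ne e\in Y_1'\subset\sigma$. By Proposition 4.4(1) and translation by $g^{-1}$, the space $W$ contains $1_{\bar N_n}\phi\otimes e$ for every polynomial $\phi$. Apply (3) with $m=\gamma(\varpi^j)$ for $j\in\mathbb Z$; these elements act on $e$ by scalars. Then translate by $\bar N$. We find that $e$ lies in
$$\sigma_1=\{v\in\sigma:\ \phi\otimes v\in W\text{ for all compactly supported locally polynomial }\phi:\bar N\to K\}.$$
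This subspace is closed, and it is $M$-stable by (3). Locally polynomial functions are dense in $C^{\rm la}(\bar N_n,\sigma_1)$, so $W$ contains that space. Its $G_0$-translates span $\operatorname{Ind}_P^G\sigma_1$. ∎

*Proof of Theorem C.* Sufficiency follows from Proposition 6.2.

Conversely, suppose that $\operatorname{Ind}_P^G\sigma$ is irreducible. Then $\sigma$ is irreducible. The closed subrepresentation $\mathcal F(\sigma)$ is nonzero by Lemma 4.2, so it is the whole space. Since $R(\sigma')$ embeds in $\mathcal V$ and annihilates $\mathcal F(\sigma)$, we get $R(\sigma')=0$.

For the last assertion, let $W$ be a closed subrepresentation and define $\sigma_1$ as in the preceding proof. It is the largest closed subrepresentation with $\operatorname{Ind}_P^G\sigma_1\subset W$. The quotient $\sigma/\sigma_1$ is admissible and again satisfies the hypotheses. Proposition 6.2 then forces $W/\operatorname{Ind}_P^G\sigma_1\subset\operatorname{Ind}_P^G(\sigma/\sigma_1)$ to be zero. ∎

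*Proof of the Corollary.* We first show that $(\ast)$ implies nondegeneracy. This is an algebraic statement, so we work over $\bar K$, where Lemma 4.1 holds with the same proof.

The condition on $\lambda$ is invariant under the dot action of the Weyl group of $\mathfrak m$. So we may assume that $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for all positive roots $\alpha$. Let $Y$ be the $\mathfrak m$-Verma module of highest weight $\lambda$. Then $\Delta(Y)$ is a simple Verma module [Di, 7.6.24], so $Y$ is nondegenerate. By Duflo's theorem [Di, 8.4.3], $\operatorname{Ann}(Y)$ is generated by the kernel of its infinitesimal character. Hence it kills $\sigma'$, and Lemma 4.1 applies. Part 1 now follows from Theorem C.

For part 2, note that $\Pi$ has a central character [DS]. By [ST2, Theorem 7.1], the locally analytic vectors of an admissible Banach representation are dense and form an admissible representation. The continuous induction of $\Pi$ is admissible. So a nonzero closed subrepresentation $W$ of it contains a nonzero locally analytic vector $f$.

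The function $(g,m)\mapsto m^{-1}f(g)=f(gm)$ is locally analytic with values in $\Pi$. Hence $f\in\operatorname{Ind}_P^G\Pi^{\rm an}$. By Proposition 6.2, $W\supset\operatorname{Ind}_P^G\sigma_1$ for a nonzero subrepresentation $\sigma_1\subset\Pi^{\rm an}$. Since $\Pi$ is irreducible, $\sigma_1$ is dense in $\Pi$. So $W$ contains all continuous functions $\bar N_n\to\Pi$ and their translates, and these span the whole space. ∎

## 7. Proof of Theorem D

We first relate $\mathcal F$ and $\dot{\mathcal F}$, in any characteristic. For $\sigma=\tau'\otimes V$, the closures of $\Delta(\sigma')$ and $R(\sigma')$ in $\mathcal V$ are $D(\dot{\mathfrak g},P)$-submodules. Their quotient is $\widehat L\,\widehat\otimes\,V'$, where $L=L(\tau)$. Let $\widehat\Delta(\tau)$ be the closure of $\Delta(\tau)$ in $(\operatorname{Ind}_P^G\tau')'$.

**Lemma 7.1.**

1. *There are isomorphisms $\operatorname{Ind}_P^G\tau'\cong\dot{\mathcal F}_P^G(\widehat\Delta(\tau))$ and $\mathcal F_P^G(L,V)\cong\dot{\mathcal F}_P^G(\widehat L\,\widehat\otimes\,V')$.*
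2. *Let $B\subset P$ be a parabolic subgroup, let $\varepsilon$ be a smooth character of its Levi quotient, and let $V$ be the smooth induction of $\varepsilon$ from $B$ to $P$. Then $\dot{\mathcal F}_B^G(\widehat L\otimes\varepsilon^{-1})\cong\dot{\mathcal F}_P^G(\widehat L\,\widehat\otimes\,V')$.*

*Proof.* For part 1, send $f$ to the function $\tilde f$ defined by $\langle\tilde f(g),v\rangle=\langle gv,f\rangle$. It is locally analytic, being the composite of $g\mapsto g^{-1}f$ with a continuous linear map. It is $P$-equivariant and satisfies (2). By (2), restricting $\tilde f(g)$ to depth $0$ gives a continuous inverse. A continuous bijection between spaces of compact type is an isomorphism.

Part 2 is the analogue of [OS2, Proposition 4.9]. For $f$ in the left side, put $\tilde f(g)(y)=y\,f(gy)$ for $y\in P$, using the action of $P$ on $\widehat L'$. This is locally analytic in $(g,y)$. By (2), its Taylor series in $y$ is constant at every point. So it is locally independent of $y$ on $G\times P$.

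Also $\tilde f(g)(yb)=\varepsilon(b)^{-1}\tilde f(g)(y)$ for $b\in B$, and $P/B$ is compact. Hence $\tilde f$ is a locally analytic function $G\to\widehat L'\otimes V$. It is $P$-equivariant. Condition (2) for $\tilde f$ follows from (2) for $f$ at $gy$, applied to $\operatorname{Ad}(y^{-1})u$. Evaluation at $y=1$ is a continuous inverse. ∎

From now on we are in the setting of Theorem D. We take $\mathcal G$ and the coordinates to be defined over $\mathbb F_p$. Then $\Delta(\lambda)$ and $L(\lambda)$ are defined over $\mathbb F_p$. Every submodule of $\Delta(\lambda)$ is the sum of its weight spaces and is $B$-stable.

Let $v_0$ be the highest weight vector. For a simple root $\alpha$, put $a=\langle\lambda,\alpha^\vee\rangle\in\mathbb Z_p$ and $v_k=f_\alpha^{(k)}v_0$. The divided powers of the root vectors act by
$$f_\alpha^{(j)}v_k=\binom{k+j}{j}v_{k+j},\qquad e_\alpha^{(j)}v_{k+j}=\binom{a-k}{j}v_k .\tag{6}$$

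### Part 1

Suppose that $\langle\lambda,\alpha^\vee\rangle=-1$ for all simple $\alpha$. Then $R(\chi^{-1})=0$. This is known (see [An, §6]), and we recall the reason. The entries of $s_k$ are locally constant functions of the numbers $\langle\lambda,\alpha^\vee\rangle\in\mathbb Z_p$. So we may replace $\lambda$ by $(p^s-1)\rho$ with $s$ large. The simple quotient is then the $s$-th Steinberg module, which has the same dimension in depth $k$ as the Verma module. Thus $s_k$ is injective, and $\operatorname{Ind}_B^G\chi$ is irreducible by Theorem C.

Now suppose that $a\ne-1$ for some simple $\alpha$. For $c\in\mathbb Z_p$, let $[c]_s\in\{0,\dots,p^s-1\}$ be its residue modulo $p^s$. By (6) and Lucas' theorem,
$$X_s=\operatorname{span}\{v_k:[k]_s>[a]_s\}$$
is a submodule of the Verma module $\bigoplus_kKv_k$ of the Levi subgroup attached to $\alpha$. There are two cases.

* Suppose that infinitely many $p$-adic digits of $a$ differ from $p-1$. If the digit of $p^s$ is one of them, then $v_{(p-1)p^s}$ lies in $X_{s+1}$ but not in $X_1+\dots+X_s$.
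* Otherwise $a$ is an integer $\le-2$. For large $s$, $X_s$ is spanned by the $v_k$ with $k$ congruent to one of $a+1,\dots,-1$ modulo $p^s$. These submodules decrease strictly.

In both cases we get an infinite chain of submodules. Inducing gives an infinite chain in $\Delta(\lambda)$. The closures of its members in $\widehat\Delta(\chi^{-1})$ remain distinct, because they are graded. By Theorem A and Lemma 7.1, $\operatorname{Ind}_B^G\chi$ has an infinite chain of closed subrepresentations.

### Part 2

Let $P\supset B$ be the parabolic subgroup whose Levi subgroup $M$ has the simple roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\mathbb Z_{\ge0}$. Since the derived group is simply connected, some $\lambda_0\in X^*(\mathbf T)$ agrees with $\lambda$ on the corresponding coroots. Then $\lambda-\lambda_0\in X^*(\mathbf M)\otimes\mathbb Z_p$. Using a projection $F^\times\to1+\varpi\mathfrak o$, we extend $\lambda-\lambda_0$ to a locally analytic character $\psi$ of $M$. Thus
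$$\chi^{-1}=\lambda_0\,\psi\,\varepsilon^{-1}$$
for a smooth character $\varepsilon$ of $T$.

Let $\tau$ be the simple algebraic representation of $M$ of highest weight $\lambda_0$, twisted by $\psi$. It is absolutely simple over $U(M)$. We have $L(\chi^{-1})=L(\tau)\otimes\varepsilon^{-1}$ as modules over $U$ and $B$. By (4), the completions agree as well.

The group $P$ is maximal for $L(\tau)$. Indeed, for a simple root outside $M$, the number $a$ has infinitely many nonzero digits. So $\binom ak\ne0$ in $\mathbb F_p$ for infinitely many $k$, and by (6) the corresponding $v_k$ have nonzero image in $L(\tau)$.

By Lemma 7.1,
$$\Pi(\chi)\cong\mathcal F_P^G(L(\tau),V),$$
where $V$ is the smooth induction of $\varepsilon$ from $B\cap M$ to $M$. Over any coefficient field of characteristic $p$, such a $V$ has finite length and irreducible socle [HV, Introduction]. Part 2 now follows from the two parts of Theorem B.

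### Part 3

We use a local composition series, as in [DGK]. Over $\mathbb F_p$, the module $\Delta(\lambda)$ has a finite filtration in which each quotient either is $L(\lambda-\beta)$ with $\operatorname{ht}\beta\le d$, or has only weights $\lambda-\beta$ with $\operatorname{ht}\beta>d$. To construct it for any subquotient, take a weight vector for which $\operatorname{ht}\beta$ is minimal. Insert the submodule it generates and the maximal submodule of that submodule. Then use induction on the total dimension of the weight spaces with $\operatorname{ht}\beta\le d$. For $\operatorname{ht}\beta\le d$, the module $L(\lambda-\beta)$ occurs $[\Delta(\lambda):L(\lambda-\beta)]$ times.

It remains to compare topologies. There is a constant $c$ such that $k/c\le|I|\le k$ whenever $\xi_I$ has depth $k$. So the topology of $\Delta(\lambda)$ is defined by the norms
$$\sum_ky_k\longmapsto\max_k\theta^k|y_k|_0\qquad(\theta>1).$$
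Here $y_k$ has depth $k$, and $|\cdot|_0$ is the norm for which every $\mathbb F_p$-rational basis is orthonormal.

A subquotient defined over $\mathbb F_p$ inherits the topology given by the same formula, because the filtration has a graded $\mathbb F_p$-linear splitting. In particular, $L(\lambda-\beta)$ has the same completion whether it is regarded as a subquotient of $\Delta(\lambda)$ or as a quotient of $\Delta(\lambda-\beta)$. The torus $T$ acts on its highest weight line by $(\chi\beta)^{-1}$.

Completing therefore gives a filtration of $\widehat\Delta(\chi^{-1})$ by closed submodules, whose quotients are the completions of the quotients above. Theorem A and Lemma 7.1(1) turn it into the required filtration of $\operatorname{Ind}_B^G\chi$. ∎

## References

* [AH] N. Abe, F. Herzig, *On the irreducibility of $p$-adic Banach principal series of $p$-adic reductive groups*, arXiv:2303.13287.
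* [An] H. H. Andersen, *BGG categories in prime characteristics*, arXiv:2106.00057.
* [Ar] K. Ardakov, *Induction equivalence for equivariant $\mathcal D$-modules on rigid analytic spaces*, arXiv:2009.02981.
* [AS] K. Ardakov, T. Schmidt, *Irreducibility results for equivariant $\mathcal D$-modules on rigid analytic spaces*, arXiv:2501.07667.
* [Bo] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.
* [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.
* [DGK] V. Deodhar, O. Gabber, V. Kac, *Structure of some categories of representations of infinite-dimensional Lie algebras*, Adv. Math. 45 (1982).
* [Di] J. Dixmier, *Enveloping algebras*, American Mathematical Society, 1996.
* [DS] G. Dospinescu, B. Schraen, *Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups*, arXiv:1106.2446.
* [Fr] H. Frommer, *The locally analytic principal series of split reductive groups*, preprint, Münster, 2003.
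* [HV] G. Henniart, M.-F. Vignéras, *Representations of a $p$-adic group in characteristic $p$*, arXiv:1712.08038.
* [Li1] G. Linden, *The functors $\mathcal F_P^G$ over local fields of positive characteristic*, arXiv:2407.06873.
* [Li2] G. Linden, *Equivariant vector bundles on the Drinfeld upper half space over a local field of positive characteristic*, arXiv:2304.03166.
* [Ly] A. Lyubinin, *On induced locally analytic representations of locally analytic groups*, arXiv:0909.0570.
* [OS1] S. Orlik, M. Strauch, *On the irreducibility of locally analytic principal series representations*, Represent. Theory 14 (2010).
* [OS2] S. Orlik, M. Strauch, *On Jordan–Hölder series of some locally analytic representations*, J. Amer. Math. Soc. 28 (2015).
* [OS3] S. Orlik, M. Strauch, *Category $\mathcal O$ and locally analytic representations*, arXiv:1412.5270.
* [Se] J.-P. Serre, *Lie algebras and Lie groups*, Lecture Notes in Math. 1500, Springer.
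* [ST1] P. Schneider, J. Teitelbaum, *Locally analytic distributions and $p$-adic representation theory, with applications to $GL_2$*, J. Amer. Math. Soc. 15 (2002).
* [ST2] P. Schneider, J. Teitelbaum, *Algebras of $p$-adic distributions and admissible representations*, Invent. Math. 153 (2003).
* [Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979).
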